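# The Gyöngy–Rásonyi rates are optimal: strong approximation of scalar SDEs with a rough diffusion coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma$ be bounded and uniformly positive, with oscillation of order $\rho(r)$ on every interval of length $r\le1$. We determine the exact order of the smallest $L^p$-error for approximating the solution of $dX=\sigma(X)\,dW$ from $n$ values of $W$ observed forward in time. For Hölder exponent $\alpha\in(1/2,1)$ it is $n^{-(\alpha-1/2)/p}$. For $\alpha=1/2$ it is $(\log n)^{-1/p}$, even among all adaptive methods. Thus the Gyöngy–Rásonyi bounds for the Euler scheme are optimal. We also show that arbitrarily slow convergence occurs in dimension one for smooth bounded coefficients, and we find the optimal rate for distributional drifts.

## 1. Introduction

Consider the scalar equation
$$dX_t=\sigma(X_t)\,dW_t,\qquad X_0=x_0. \tag{1}$$
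Yamada and Watanabe [17] proved pathwise uniqueness when $\sigma$ has a modulus of continuity $\rho$ with $\int_0^1\rho^{-2}=\infty$. We ask how well $X_1$ can then be computed from $n$ values of $W$.

### Previous results

For $\alpha$-Hölder $\sigma$, Gyöngy and Rásonyi [8] proved that the Euler scheme $Y^n$ with $n$ steps satisfies
$$\mathbb E|X_1-Y^n_1|\le\begin{cases}Cn^{-(\alpha-1/2)},&1/2<\alpha<1,\\ C/\log n,&\alpha=1/2.\end{cases}\tag{2}$$
They also treat drifts and higher moments; see [16] for irregular drifts. Better rates are known for special coefficients, such as certain fractional powers of Lipschitz functions [13].

Müller-Gronbach and Yaroslavtseva [14] introduced coupling of noise and proved the sharp lower bound $n^{-3/4}$ for drifts with jumps. The method was developed further in [5, 6]. It gives $n^{-(1+s)/2}$ for drifts of regularity $s\in(0,1)$. These works concern equations that can be transformed into equations with Lipschitz coefficients.

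For adaptive methods, the lower bound $1/n$ holds under local smoothness assumptions [9]. For Cox–Ingersoll–Ross processes, degeneracy at the boundary gives polynomial lower bounds for equidistant sampling [10]. To my knowledge, no lower bound matching (2) was known for any $\alpha\in[1/2,1)$.

Arbitrarily slow convergence for smooth bounded coefficients is known in dimensions $d\ge4$ [11, 18] and $d=2,3$ [7]. The case $d=1$ is listed as open in [15].

### Setting

A *modulus* is a function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(0)=0$ and $\rho(1)=1$ such that, for some $0<a\le b<1$,
$$\lambda^a\rho(r)\le\rho(\lambda r)\le\lambda^b\rho(r)\qquad(r>0,\ \lambda\ge1).\tag{3}$$
Its truncated Yamada–Watanabe integral is
$$I(\varepsilon)=\int_0^1\frac{du}{\rho(u\vee\varepsilon)^2},\qquad 0<\varepsilon\le1 .$$
We call $\sigma$ *$\rho$-rough* if, for some $K\ge1$:

- **(H)** $1/K\le\sigma\le K$, and $|\sigma(x)-\sigma(y)|\le K\rho(|x-y|)$ for all $x,y$.
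- **(R)** $\operatorname{osc}_{[x,x+r]}\sigma\ge\rho(r)/K$ for all $x\in\mathbb R$ and $0<r\le1$.

Such coefficients exist for every modulus (Lemma 1). An example for $\rho(r)=\sqrt r$ is
$$\sigma(x)=4+\sum_{k\ge0}2^{-k/2}\cos(2^kx).$$

A *method* evaluates $W$ at times $t_1,\dots,t_\nu\in[0,1]$ and returns a number $\widehat X$. Each evaluation time, the decision to stop, and the output are measurable functions of the values already observed. The *cost* is $\mathbb E\nu$.

A method is *forward* if $t_1<t_2<\cdots$. This includes all approximations based on fixed evaluation times, which is the class studied in [14]. It also includes every adaptive step-size control that does not reject steps.

### New results

**Theorem 1.** *Let $\sigma$ be $\rho$-rough and $I(0+)=\infty$. There is $c>0$ such that, for all $x_0$ and $n\ge1$, every forward method of cost at most $n$ satisfies*
$$\mathbb P\big(|X_1-\widehat X|>c\big)\ge\frac{c}{I(n^{-1/2})}.\tag{4}$$
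*Conversely, even without (R), $\mathbb E|X_1-Y_1^n|^p\le C_p/I(n^{-1/2})$ for all $p\in[1,\infty)$. Hence the minimal $L^p$-error of forward methods has exact order $I(n^{-1/2})^{-1/p}$.*

The lower bound is the new part; the upper bound follows the argument of [8]. The theorem applies to every $\rho$-rough coefficient. Some cases are:

| $\rho(r)$ near $0$, up to constants | minimal $L^p$-error |
|---|---|
| $r^\alpha$, $\ 1/2<\alpha<1$ | $n^{-(\alpha-1/2)/p}$ |
| $r^{1/2}$ | $(\log n)^{-1/p}$ |
| $(r\log(1/r))^{1/2}$ | $(\log\log n)^{-1/p}$ |

**Theorem 2 (arbitrary adaptive methods).** *Let $\sigma$ be $\rho$-rough and $I(0+)=\infty$.*

*(a) If $I(r^2)\le CI(r)$ for $r\le1$, then (4) holds for all methods of cost at most $n$. This covers the last two rows of the table.*

*(b) If $\rho(r)=r^\alpha$ with $1/2<\alpha<1$, then every method of cost at most $n$ satisfies*
$$\mathbb P(|X_1-\widehat X|>c)\ge c\,n^{-(2\alpha-1)(1+\alpha)/(1-\alpha)}.$$

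*(c) In the setting of (b), let $\eta>0$ and $\gamma<(2\alpha-1)/(3-2\alpha)$. There are methods of cost at most $n$ with $\mathbb P(|X_1-\widehat X|>\eta)\le Cn^{-\gamma}$.*

Since $(2\alpha-1)/(3-2\alpha)>\alpha-1/2$, part (c) shows that the word "forward" cannot be dropped from (4) when $\alpha>1/2$.

**Theorem 3 (arbitrarily slow convergence in dimension one).** *Let $\delta_n\to0$. There are $c>0$ and $\sigma\in C^\infty(\mathbb R)$, bounded and bounded away from zero, with the following property. For $x_0=0$ and all large $n$, every method of cost at most $n$ satisfies*
$$\mathbb P(|X_1-\widehat X|>c)\ge\delta_n .$$
*The same holds for an equation $dZ=\mu(Z)\,dt+dW$ with $\mu\in C^\infty(\mathbb R)$.*

**Corollary 4 (distributional drift).** *Let $0<\beta<1/2$ and let $V$ be bounded and $(1-\beta)$-Hölder. For $dZ=V'(Z)\,dt+dW$, the minimal $L^p$-error of forward methods is $O(n^{-(1/2-\beta)/p})$. This order is exact whenever $V$ satisfies (R) with $\rho(r)=r^{1-\beta}$.*

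For drifts of regularity $-\beta$, which may also depend on time, smaller rates were proved for a mollified Euler scheme in [3, 4]. The experiments in [4] suggested the $L^1$-rate $1/2-\beta/2$. Corollary 4 shows that no forward method achieves that rate in general.

**Corollary 5.** *For $\rho$-rough $\sigma$, pathwise uniqueness holds for (1) if and only if $\int_0^1\rho^{-2}=\infty$.*

Nondegenerate counterexamples with Hölder exponent below $1/2$ are due to Barlow [1]. So is the idea that roughness at every point forces solutions apart.

Two questions are not settled here. One is the exact exponent for non-forward methods when $\alpha>1/2$. The other is the variant of Theorem 3 formulated in [15], which asks for a bounded drift and a Lipschitz diffusion coefficient simultaneously. Each of our two examples has one of these properties.

### Idea of the proof

As in [14], we resample the Brownian bridges that the method does not see, and study the difference $D$ of the two solutions. Adding up local variances would give only the order $\rho(n^{-1/2})$. The true error is larger because the equation amplifies local errors.

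To capture this, we use the Yamada–Watanabe test function to prove a lower bound: its expectation along $D$ grows at a rate bounded below. A third copy of the noise reduces this claim to two local estimates, which follow from a blow-up argument. Finally, a difference of size $\delta$ grows to size of order one with probability of order $\delta$.

## 2. Preliminaries and the upper bound

Constants $c,C>0$ may change from line to line. They may depend on $\sigma$, $\rho$ and fixed exponents, but not on initial values, discretization parameters or the method.

By (3), $\rho$ is continuous, and both $\rho(r)$ and $r/\rho(r)$ are increasing. Also $\rho(\lambda r)\le(1\vee\lambda)\rho(r)$, and $r\le r^b\le\rho(r)\le r^a$ for $r\le1$. Thus $I$ is nonincreasing, and
$$1\le I(\varepsilon)\le2/\varepsilon,\qquad I(\varepsilon/\lambda)\le\lambda^2I(\varepsilon)\quad(\lambda\ge1).\tag{5}$$
Since $b<1$, the function $g(r)=\int_0^ru\,\rho(u)^{-2}\,du$ is finite and $g(0+)=0$.

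Let $F=F_\varepsilon$ be the even convex $C^1$ function
$$F(u)=\int_0^{|u|}\int_0^{v\wedge1}\rho(z\vee\varepsilon)^{-2}\,dz\,dv .$$
Then $F''(u)=\rho(|u|\vee\varepsilon)^{-2}1_{\{|u|\le1\}}$ almost everywhere, and
$$I(\varepsilon)|u|-g(1)\le F(u)\le I(\varepsilon)|u|.\tag{6}$$

Suppose $\varphi$ is convex and $C^1$, $\varphi''\ge m$ on $[z-u,z+u]$, and $\xi$ is a centered random variable. Then
$$\mathbb E\varphi(z+\xi)-\varphi(z)\ge\tfrac12mu^2\,\mathbb P(|\xi|\ge u).\tag{7}$$
Indeed, $\varphi(z+\xi)-\varphi(z)-\varphi'(z)\xi$ is nonnegative, and it is at least $mu^2/2$ when $|\xi|\ge u$.

The following fact about lacunary series is classical.

**Lemma 1.** *Let $w(x)=\sum_{k\ge0}\rho(2^{-k})\cos(2^kx)$. Then $c_1+c_2w$ is $\rho$-rough whenever $c_2>0$ and $c_1>c_2\|w\|_\infty$.*

*Proof.* With $\delta=|x-y|$, (3) gives
$$|w(x)-w(y)|\le\rho(\delta)\Big(\sum_{2^k\delta\le1}(2^k\delta)^{1-b}+2\sum_{2^k\delta>1}(2^k\delta)^{-a}\Big)\le C\rho(\delta).$$
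Choose a Schwartz function $\psi$ such that $\int e^{i\xi u}\psi(u)\,du$ equals $2$ at $\xi=1$ and vanishes outside $(1/2,2)$. Then
$$\int\big(w(x+2^{-k}u)-w(x)\big)\psi(u)\,du=\rho(2^{-k})e^{i2^kx}.$$
For a large fixed $R$, the region $|u|>R$ contributes at most $\rho(2^{-k})/2$ in absolute value. So $w$ oscillates by at least $c\rho(2^{-k})$ on every interval of length $2R2^{-k}$. Together with (3), this gives (R). ∎

**Proof of the upper bound in Theorem 1.** Suppose $dY=(\sigma(Y)+e_t)\,dW$ and $Y_0=x_0$, where $e$ is bounded and progressively measurable. Put $D=X-Y$. We have $F''(u)\rho(|u|)^2\le1$ and $F''\le\rho(\varepsilon)^{-2}$. The Itô–Tanaka formula and (6) therefore give, for every stopping time $\zeta\le1$,
$$I(\varepsilon)\,\mathbb E|D_\zeta|\le g(1)+K^2+\rho(\varepsilon)^{-2}\,\mathbb E\int_0^\zeta e_t^2\,dt.\tag{8}$$
For the Euler scheme, take $\varepsilon=n^{-1/2}$ and $\underline t=\lfloor nt\rfloor/n$. Then
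$$|e_t|=|\sigma(Y_{\underline t})-\sigma(Y_t)|\le K\rho(\varepsilon)\big(1+K|W_t-W_{\underline t}|/\varepsilon\big),$$
so $\sup_{t\le1}\mathbb E|D_t|\le C/I(\varepsilon)$.

For $p\ge3$, let $\varphi(u)=(|u|-1)_+^p$. Both $\varphi''(u)$ and $|u|^p$ are at most $C(|u|+\varphi(u))$. Since $D$ has a bounded diffusion coefficient, Itô's formula and Gronwall's lemma give $\mathbb E|D_1|^p\le C/I(\varepsilon)$. For $1\le p<3$, use $|u|^p\le|u|+|u|^3$. ∎

## 3. Separation of solutions

In Sections 3 and 4 we assume that $\sigma$ is $\rho$-rough and that pathwise uniqueness holds for every initial value. We do not otherwise use $I(0+)=\infty$.

Weak solutions exist because $\sigma$ is bounded and continuous. By [17, 12], there is then a Borel map $S$ such that $S(\xi,B)$ is the unique strong solution for every Brownian motion $B$ and every independent initial value $\xi$. Write $X^x_t=S_t(x,W)$.

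**Lemma 2.** *There are $c>0$ and $r_*\in(0,1/4]$ such that the following hold for all $x$ and $0<r\le2r_*$.*

*(a) $\mathbb E\big(X^{x+r}_{r^2}-X^x_{r^2}-r\big)^2\ge c\,r^2\rho(r)^2$.*

*(b) Let $W,W'$ be Brownian motions on $[0,r^2]$ with the same endpoint, conditionally independent given that endpoint. Then*
$$\mathbb P\big(|S_{r^2}(x,W)-S_{r^2}(x,W')|\ge c\,r\rho(r)\big)\ge c .$$

*Proof.* Otherwise, one of the two assertions fails with $c=1/m$ along sequences $x_m\in\mathbb R$ and $r_m\to0$. Put
$$f_m(u)=\frac{\sigma(x_m+r_mu)-\sigma(x_m)}{\rho(r_m)} .$$
Then $f_m(0)=0$ and
$$|f_m(u)-f_m(u')|\le K\max(|u-u'|^a,|u-u'|^b).$$
Moreover, $\operatorname{osc}_{[0,R]}f_m\ge R^a/K$ for $1\le R\le1/r_m$.

Along a subsequence, $\sigma(x_m)\to v>0$ and $f_m\to f$ locally uniformly. The limit $f$ is unbounded and has sublinear growth. Hence **$f$ is neither periodic nor affine.**

Fix $y\in\{0,1\}$. The process $Y^m_t=(X^{x_m+r_my}_{r_m^2t}-x_m)/r_m$ solves
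$$dY^m=\big(\sigma(x_m)+\rho(r_m)f_m(Y^m)\big)\,dB,\qquad Y_0^m=y,$$
where $B_t=W_{r_m^2t}/r_m$. Only laws matter, so we may use the same $B$ for all $m$.

The second moments of $f_m(Y^m_t)$ are bounded uniformly in $m$ and $t\le1$. Thus $Y_t^m\to y+vB_t$ in $L^2$, uniformly in $t\le1$. The common modulus of the $f_m$, dominated convergence and Itô's isometry give
$$\frac{Y_1^m-y-\sigma(x_m)B_1}{\rho(r_m)}=\int_0^1f_m(Y^m_t)\,dB_t\ \longrightarrow\ A^y(B):=\int_0^1f(y+vB_t)\,dB_t$$
in $L^2$.

If (a) fails along the sequence, then $A^1(B)=A^0(B)$ almost surely. By Itô's isometry and continuity, $f(1+\cdot)=f$. This is a contradiction.

If (b) fails, then $A^0(B)=A^0(B')$ almost surely, where $B,B'$ are conditionally independent given their common endpoint. So $A^0(B)=G(B_1)$ for some measurable $G$. Consequently,
$$\int_0^tf(vB_s)\,dB_s=U(t,B_t),\qquad U(t,z)=\mathbb E\,G(z+B_{1-t}).$$
Since $G(B_1)\in L^2$, the function $U$ is smooth on $(0,1)\times\mathbb R$ and solves $U_t+\frac12U_{zz}=0$. Itô's formula and continuity give $U_z(t,z)=f(vz)$ there. Thus $U_{zzz}=-2U_{zt}=0$, and $f$ is affine. This is again a contradiction. ∎

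**Lemma 3.** *If $0<\delta=|x-y|\le r_*$ and $\delta^2\le T\le2\delta^2/\rho(\delta)^2$, then*
$$\mathbb P\Big(|X^x_T-X^y_T-(x-y)|\ge c\sqrt T\,\rho(\delta)\Big)\ge c .$$

*Proof.* The martingale $N_t=X^x_t-X^y_t-(x-y)$ satisfies
$$d\langle N\rangle_t\le K^2\rho(\delta)^2(1+|N_t|/\delta)^2\,dt.$$
By the Burkholder–Davis–Gundy inequality,
$$\mathbb EN_t^4\le Ct\rho(\delta)^4\int_0^t\big(1+\delta^{-4}\mathbb EN_s^4\big)\,ds .$$
Gronwall's lemma and the upper bound on $T$ yield
$$\mathbb EN_t^4\le Ct^2\rho(\delta)^4\qquad(t\le T).\tag{9}$$
Hence there is a constant $\eta\in(0,1)$ such that $\mathbb P(|N_t|\le\delta/2)\ge1/2$ for $t\le\eta T$.

On the event $|N_t|\le\delta/2$, the distance between the two solutions lies in $[\delta/2,3\delta/2]$. Second moments of martingales are nondecreasing, so the Markov property and Lemma 2(a) give
$$\mathbb E(N_{t+4\delta^2}-N_t)^2\ge c\,\delta^2\rho(\delta)^2\qquad(t\le\eta T).$$
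If $\eta T\ge4\delta^2$, summing over disjoint intervals in $[0,\eta T]$ gives $\mathbb EN_T^2\ge cT\rho(\delta)^2$. If $\eta T<4\delta^2$, the same bound follows directly from Lemma 2(a), since $T\ge\delta^2$.

Now apply the Paley–Zygmund inequality to $N_T^2$, using (9). ∎

**Lemma 4 (amplification).** *There is $c_0\in(0,1/2)$ such that, for all $x,y$ and $t\ge1/2$,*
$$\mathbb E\big(|X^x_t-X^y_t|-c_0\big)_+\ge|x-y|/4 .$$

*Proof.* Let $\delta=x-y>0$ and $D=X^x-X^y$. The solutions stay together once they meet, so $D$ is a nonnegative martingale. We will choose a small constant $r_0\le r_*$ and take $c_0=r_0/2$. For $\delta\ge r_0$, the claim follows from Jensen's inequality. Assume $\delta<r_0$.

Define
$$T_0=0,\qquad d_k=D_{T_k},\qquad T_{k+1}=T_k+d_k^2 .$$
Let $k^*$ be the first $k$ with $d_k\ge r_0$ or $T_k\ge1/4$, and put $T=\sum_{k<k^*}d_k^2$. Then $T$ is a stopping time and $T\le1/2$. If $k^*=\infty$, then $d_k\to0$, so $D_T=0$.

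Let $H(0)=H'(0)=0$ and $H''(u)=u\rho(u)^{-2}1_{(0,2r_0]}(u)$. Then $0\le H(u)\le g(2r_0)u$ for $u\ge0$. For $0<d<r_0$, we have $H''\ge c\,d/\rho(d)^2$ on $[d/2,3d/2]$.

Apply the strong Markov property, Lemma 3 with time $d_k^2$, and (7) with $u=c\,d_k\rho(d_k)\le d_k/2$. On $\{k<k^*\}$ this gives
$$\mathbb E\big[H(d_{k+1})-H(d_k)\mid\mathcal F_{T_k}\big]\ge c\,d_k^3,$$
where $c$ does not depend on $r_0$. Summing and using optional stopping,
$$c\,\mathbb E\sum_{k<k^*}d_k^3\le\sup_m\mathbb EH(d_{m\wedge k^*})\le g(2r_0)\,\delta .$$
Optional stopping also gives $\mathbb E[TD_T]=\mathbb E\sum_{k<k^*}d_k^3$. Therefore, if $r_0$ is small enough,
$$\mathbb E[D_T;\,T\ge1/4]\le4\,\mathbb E[TD_T]\le\delta/2 .$$
On $\{T<1/4\}$, either $D_T=0$ or $D_T\ge r_0$. Since $\mathbb ED_T=\delta$, we obtain $\mathbb E[D_T;D_T\ge r_0]\ge\delta/2$. Hence $\mathbb E(D_T-c_0)_+\ge\delta/4$. Jensen's inequality extends this bound to every time $t\ge1/2$. ∎

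## 4. The coupling

Fix $0<h\le\tau\le1/16$ and $s_0\in[0,\tau)$. Put $s_j=s_0+j\tau$ and $M=\max\{j:s_j\le1/2\}$. The *cells* are the intervals $(s_j,s_j+h)$ for $0\le j<M$.

Let $B_j^0$ be the Brownian bridge of $W$ on cell $j$, extended by zero, and let $\overline W=W-\sum_jB_j^0$. The processes $\overline W,B_0^0,\dots,B^0_{M-1}$ are independent. Let $B_j^1,B_j^2$ be further independent copies of each $B_j^0$.

A *selection* is a family $\chi_j\in\{0,1\}$, $j<M$, in which $\chi_j$ is a measurable function of
$$\overline W|_{[0,s_j]}\quad\text{and}\quad\big(\chi_i,(1-\chi_i)B_i^0\big)_{i<j}.\tag{10}$$
We resample the cells with $\chi_j=1$:
$$W^l=\overline W+\sum_{j<M}\big((1-\chi_j)B_j^0+\chi_jB_j^l\big),\qquad l=0,1,2 .$$
Thus $W^0=W$. Let $\mathcal G_j$ be generated by $\overline W|_{[0,s_j]}$ and all $B_i^l$ with $i<j$.

**Conditionally on $\mathcal G_j$, each process $V^l=W^l_{s_j+\cdot}-W^l_{s_j}$ is a Brownian motion, and the triple $(V^0,V^1,V^2)$ is exchangeable.**

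The first assertion holds because $\chi_i$ is $\mathcal G_i$-measurable, and either value of $\chi_i$ produces Brownian increments on $[s_i,s_{i+1}]$ independent of $\mathcal G_i$.

For the second, fix a permutation of $\{0,1,2\}$ and an index $i\ge j$. Permute $(B_i^0,B_i^1,B_i^2)$ on the event $\{\chi_i=1\}$. This preserves the joint law of all the variables, since $\chi_i$ depends only on variables independent of these three bridges. By (10), it changes none of the $\chi$'s. Doing this for every $i\ge j$ permutes the $V^l$ and leaves the generators of $\mathcal G_j$ unchanged.

Put $D=S(x_0,W^0)-S(x_0,W^1)$. Observed at the times $s_j<1$ and at time $1$, it is a martingale starting at $0$. Its increment between two such times $s<t$ has conditional $L^q$-norm at most $C_q\sqrt{t-s}$.

**Proposition 5.** *There are $c,\varepsilon_0>0$ with the following property. Suppose $0<\varepsilon\le\varepsilon_0$ and*
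$$h\le\tau\le\frac{\varepsilon^2}{\rho(\varepsilon)^2},\qquad \tau\rho(\varepsilon)^2\le h\,\rho(\sqrt h)^2,\qquad \tau\,\mathbb E\sum_{j<M}(1-\chi_j)\le\frac18 .\tag{11}$$
*Then $\mathbb P(|D_1|>c_0)\ge c/I(\varepsilon)$.*

*Proof.* We have $\tau\le\varepsilon^{2-2b}$. Taking $\varepsilon_0$ small, we may assume $\varepsilon\le r_*$ and $\sqrt\tau\le r_*$. In particular, $\tau\le1/16$ is automatic.

**Step 1: comparison using three copies.** Condition on $\mathcal G_j$, and let $x,y$ be the values of the two solutions at time $s_j$. For $T>0$, put
$$A_l=S_T(x,V^l)-x,\qquad A'_l=S_T(y,V^l)-y .$$
The increment $\xi=D_{s_j+T}-D_{s_j}=A_0-A_1'$ is centered. By exchangeability, $A_l-A'_m$ has the same law as $\xi$ whenever $l\ne m$. Moreover,
$$A_0-A_0'=(A_0-A_1')-(A_2-A_1')+(A_2-A_0'),$$
$$A_0-A_2=(A_0-A_1')-(A_2-A_1').$$
Hence, with all probabilities conditional on $\mathcal G_j$,
$$\mathbb P(|\xi|\ge u)\ge\max\Big\{\tfrac13\mathbb P(|A_0-A_0'|\ge3u),\ \tfrac12\mathbb P(|A_0-A_2|\ge2u)\Big\}.\tag{12}$$

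**Step 2: growth of $F(D)$.** Starting at $j=0$, move along the grid as follows. At index $j$, put $d=|D_{s_j}|$.

- If $d\ge r_*$ or $j\tau\ge1/4$, stop.
- Otherwise, if $d\ge\varepsilon$, take a step of duration $T=\tau\lceil d^2/\tau\rceil$.
- Otherwise, take a step of duration $T=\tau$.

The final index $J$ is a stopping time. Since $s_J\le2\tau+1/4+r_*^2\le1/2$, we have $J\le M$.

Call a step *idle* if $d<\varepsilon$ and $\chi_j=0$. By Jensen's inequality, idle steps do not decrease the conditional expectation of $F(D)$. We claim that every other step satisfies
$$\mathbb E\big[F(D_{s_j+T})-F(D_{s_j})\mid\mathcal G_j\big]\ge cT.\tag{13}$$

Suppose first that $d\ge\varepsilon$. By (11) and the monotonicity of $r/\rho(r)$,
$$d^2\le T\le d^2+\tau\le2d^2/\rho(d)^2 .$$
Lemma 3 and the first bound in (12) give $\mathbb P(|\xi|\ge u)\ge c$ for $u=c\sqrt T\rho(d)$. We may assume $u\le d$. On $[-2d,2d]$ we have $F''\ge1/(4\rho(d)^2)$. So (7) gives (13).

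Now suppose that $d<\varepsilon$ and $\chi_j=1$. Apply Step 1 with time $h$. By Lemma 2(b), the second bound in (12), and (11), the increment over the cell is at least $u=c\sqrt\tau\rho(\varepsilon)$ in absolute value with probability at least $c$. Again $u\le\varepsilon$, and $F''\ge1/(4\rho(\varepsilon)^2)$ on $[-2\varepsilon,2\varepsilon]$. By (7), the expected gain up to time $s_j+h$ is at least $c\tau$. On $[s_j+h,s_{j+1}]$, both solutions are driven by the same fresh Brownian increments. Jensen's inequality on that interval completes the proof of (13).

Let $\Theta$ be the total duration of the non-idle steps, and let $E=\{|D_{s_J}|\ge r_*\}$. Summing (13) gives $\mathbb EF(D_{s_J})\ge c\,\mathbb E\Theta$. Since $F''\ge1$ on $[-1,1]$, we also have $\mathbb EF(D_{s_J})\ge\frac12r_*^2\,\mathbb P(E)$. The stopping rule implies
$$\Theta+\tfrac141_E\ge\tfrac14-\tau\sum_{j<M}(1-\chi_j),$$
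and the right side has expectation at least $1/8$. Thus $\mathbb EF(D_{s_J})\ge c$. By (6) and optional stopping,
$$\mathbb E|D_{s_M}|\ge\mathbb E|D_{s_J}|\ge c/I(\varepsilon).$$
After time $s_M\le1/2$, the two noises agree. Lemma 4 therefore gives
$$\mathbb E(|D_1|-c_0)_+\ge c/I(\varepsilon).\tag{14}$$

**Step 3: from expectation to probability.** Observe $D$ at the times $s_j<1$ and at time $1$. Let $\Gamma$ be the event that $|D|\ge1$ at one of these times, and let $\zeta$ be the first such time. Let $\Delta$ be the largest absolute increment between consecutive observations. For $q\ge2$, we have $\mathbb E\Delta^q\le C_q\tau^{q/2-1}$.

On $\Gamma$, we have $|D_\zeta|\le1+\Delta\le2+\Delta^q$. The remaining increment $D_1-D_\zeta$ is conditionally centered, with bounded conditional variance. It follows that
$$\mathbb E[|D_1|;\Gamma]\le C\,\mathbb P(\Gamma)+C_q\tau^{q/2-1}.$$
Cantelli's inequality gives $\mathbb P(\Gamma)\le C\,\mathbb P(|D_1|>1/2)$. Outside $\Gamma$ we have $|D_1|<1$. Therefore
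$$\mathbb E(|D_1|-c_0)_+\le C\,\mathbb P(|D_1|>c_0)+C_q\tau^{q/2-1}.$$
Fix $q$ with $(2-2b)(q/2-1)\ge2$. The last term is then $O(\varepsilon^2)$, whereas $1/I(\varepsilon)\ge\varepsilon/2$. For small $\varepsilon_0$, (14) proves the proposition. ∎

We apply the proposition as follows. Let $\widehat X(W^l)$ be the output of a method run on $W^l$. Since $W^1$ is a Brownian motion, the two runs have the same error distribution. By the triangle inequality, under (11),
$$2\,\mathbb P\big(|X_1-\widehat X|>c_0/2\big)\ge\frac c{I(\varepsilon)}-\mathbb P\big(\widehat X(W^0)\ne\widehat X(W^1)\big).\tag{15}$$

## 5. Proofs of Theorems 1 and 2

**Proof of the lower bound in Theorem 1.** Take $s_0=0$ and $h=\tau=\varepsilon^2=1/(\lambda n)$, where the constant $\lambda\ge16$ is large enough that $\varepsilon\le\varepsilon_0$. Let $\chi_j=1$ if the method, run on $W$, makes no evaluation inside cell $j$, and let $\chi_j=0$ otherwise.

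This is a selection. Indeed, all evaluations at times up to $s_j$ lie at grid points or in earlier cells with $\chi_i=0$. So the data in (10) determine the run up to $s_j$. They also determine whether there is a further evaluation and, if so, its time. Since the method is forward, this determines $\chi_j$.

We have $\sum_j(1-\chi_j)\le\nu$, so (11) holds. The paths $W^0$ and $W^1$ agree at all evaluation times, so the two runs are identical. Now (15) and (5) give (4). ∎

**Proof of Theorem 2(a) and (b).** We use the familiar fact that an algorithm with few queries rarely notices a sparse random resampling. For small $r>0$, take
$$h=r^2,\qquad\varepsilon=r\rho(r),\qquad\tau=\varepsilon^2/\rho(\varepsilon)^2,\qquad\chi_j\equiv1 .$$
Then $h/\tau=\rho(\varepsilon)^2/\rho(r)^2\le1$, and (11) holds for every $s_0$.

For a given time $t$, the set of offsets $s_0\in[0,\tau)$ for which $t$ lies in a cell has measure at most $h$. By Fubini's theorem, there is an offset for which the method, run on $W$, evaluates inside a cell with probability at most $nh/\tau$. If it makes no such evaluation, its runs on $W^0$ and $W^1$ coincide. Thus (15) gives
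$$2\,\mathbb P\big(|X_1-\widehat X|>c_0/2\big)\ge\frac{c}{I(r\rho(r))}-n\,\frac{\rho(r\rho(r))^2}{\rho(r)^2}.\tag{16}$$

For (a), note that $r\rho(r)\ge r^2$ and $\rho(r\rho(r))/\rho(r)\le\rho(r)^a\le r^{a^2}$. Take $r=(\lambda n)^{-1/a^2}$. Iterating the hypothesis a fixed number of times and using (5), we get
$$I(r^2)\le CI\big((\lambda n)^{-1/2}\big)\le C\lambda I(n^{-1/2}),$$
with $C$ independent of $\lambda$. Also $nr^{2a^2}=1/(\lambda^2n)\le2/(\lambda^2I(n^{-1/2}))$. So the right side of (16) is at least
$$\big(c\lambda^{-1}-2\lambda^{-2}\big)\big/I(n^{-1/2}).$$
Choose $\lambda$ to be a large constant.

For (b), the right side of (16) is at least
$$r^{(1+\alpha)(2\alpha-1)}\big(c-nr^{1-\alpha}\big).$$
Take $r=(\lambda n)^{-1/(1-\alpha)}$ with $\lambda$ a large constant. ∎

**Proof of Theorem 2(c).** We construct computable upper and lower bounds for $X_1$, and refine the grid until they are close. Fix $\kappa\in(0,1/6)$. For a small dyadic step size $h$, put
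$$\theta=(\tfrac12-3\kappa)(2\alpha-1),\qquad\mu=h^\theta,\qquad u=h^{1/2-\kappa},\qquad R=h^{1/2-2\kappa}.$$
Note that $R\le\mu$ and $R^{2\alpha-1}=o(\mu)$. With $\underline s=h\lfloor s/h\rfloor$, define
$$Y^\pm_t=x_0\pm\mu(1+t)+\int_0^t\sigma(Y^\pm_{\underline s})\,dW_s .$$
We claim that
$$\mathbb P(Y_1^-\le X_1\le Y_1^+)\ge1-Ch.\tag{17}$$

Let $D=Y^+-X$, and let $\zeta$ be the first time $s$ at which $K|W_s-W_{\underline s}|\ge u$. Gaussian tail bounds give $\mathbb P(\zeta\le1)\le Ch$. Before $\zeta$, and while $D\ge0$, the diffusion coefficient of $D$ is at most $K(D+u)^\alpha$ in absolute value. With $q=2/\kappa$, the drift of $(D+u)^{-q}$ is then at most
$$q(D+u)^{-q-1}\Big(-\mu+\tfrac12K^2(q+1)(D+u)^{2\alpha-1}\Big).$$
For small $h$, this is nonpositive when $D+u\le R$, and at most $CR^{-q-2}$ otherwise. By optional stopping, the probability that $D$ hits zero by time $\zeta\wedge1$ is at most
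$$u^q\big(\mu^{-q}+CR^{-q-2}\big)\le Ch^{\kappa q-1}=Ch .$$
The same argument applies to $X-Y^-$, which proves (17).

We have $\mathbb E(Y_1^+-Y_1^-)=4\mu$. By (17) and the Cauchy–Schwarz inequality,
$$\mathbb E|Y_1^+-Y_1^-|\le4\mu+C\sqrt h\le Ch^\theta .$$

Given a large integer $m$, compute $Y_1^\pm$ with $h=2^{-k}$ successively for $k=\lceil m/2\rceil,\dots,m$. Stop as soon as $|Y_1^+-Y_1^-|\le\eta$, or at $k=m$, and return $Y_1^+$.

The stopping test fails at level $k$ with probability at most $C2^{-k\theta}$, where $C$ depends on $\eta$. Since $\theta<1/2$, the cost is at most $C2^{m(1-\theta)}$. The error can exceed $\eta$ only if the enclosure in (17) fails at some level or the test fails at level $m$. This has probability at most $C2^{-m\theta}$.

We obtain the exponent $\theta/(1-\theta)$, which tends to $(2\alpha-1)/(3-2\alpha)$ as $\kappa\to0$. ∎

## 6. Proofs of Theorem 3 and the corollaries

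**Proof of Theorem 3.** Put
$$p_k=\tfrac12\,\mathbb P\Big(\min_{1/4\le t\le4}W_t\ge2k\Big)>0 .$$
Choose integers $k_n\to\infty$ so slowly that $p_{k_n}\ge1/n$ and $p_{k_n}/k_n\ge\delta_n$ for all large $n$.

**Step 1: a continuous coefficient.** Let $A=\{0,a_1,a_2,\dots\}$ with $a_1\ge1$ and $a_{j+1}\ge2a_j$. Define
$$\rho(r)=\sqrt r\,\exp\!\big(\tfrac14\operatorname{dist}(\log(1/r),A)\big).$$
This is a modulus with exponents $1/4$ and $3/4$. With $N(T)=\#(A\cap[0,T])$,
$$I(e^{-T})=e^{-\operatorname{dist}(T,A)/2}+\int_0^Te^{-\operatorname{dist}(t,A)/2}\,dt\asymp N(T).$$
Since $N(T)\to\infty$ and $N(2T)\le N(T)+1$, Theorem 2(a) applies.

Take $A$ so sparse that $N(\log n)=o(k_n)$. Lemma 1 provides a $\rho$-rough $\sigma$ with values in $[3/4,5/4]$. There is then $c_1>0$ such that, for all large $n$, every initial value $x$ and every method of cost at most $n^2$,
$$\mathbb P(|X_1^x-\widehat X|>2c_1)\ge2/k_n .\tag{18}$$

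**Step 2: smoothing.** Choose $\varepsilon_k$ with $I(\varepsilon_k)\ge k^2$. By mollification and a partition of unity, there is a smooth $\widetilde\sigma:\mathbb R\to[1/2,2]$ with
$$|\widetilde\sigma-\sigma|\le\rho(\varepsilon_k)\quad\text{on }[k,\infty),\qquad\text{for every }k\ge1 .$$
Let $Y^x$ solve (1) with coefficient $\widetilde\sigma$ and initial value $x$.

For $x\ge2k$, Doob's inequality shows that $Y^x$ hits $k$ by time $1$ with probability at most $4/k^2$. Apply (8) with $\varepsilon=\varepsilon_k$, stopped at the minimum of this hitting time and $1$. This gives
$$\mathbb P(|Y_1^x-X_1^x|>c_1)\le C/k^2\qquad(x\ge2k).\tag{19}$$

**Step 3: reaching the rough region.** Consider a method of cost at most $n$ that approximates $Y_2^0$ using evaluations in $[0,2]$. Put $k=k_n$.

The process $Y^0$ is a time-changed Brownian motion with $\langle Y^0\rangle_1\in[1/4,4]$. Hence $\mathbb P(Y_1^0\ge2k)\ge2p_k$. By Markov's inequality and $p_k\ge1/n$, the event
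$$\big\{Y_1^0\ge2k,\ \ \mathbb E[\nu\mid W|_{[0,1]}]\le n^2\big\}$$
has probability at least $p_k$.

Condition on a path $W|_{[0,1]}$ in this event. The method becomes a method of cost at most $n^2$ for the Brownian motion $W_{1+\cdot}-W_1$, with initial value $x=Y_1^0\ge2k$. By (18) and (19), its error exceeds $c_1$ with conditional probability at least $2/k-C/k^2$. For large $n$, the unconditional probability is therefore at least $p_k/k\ge\delta_n$.

By Brownian scaling, the coefficient $\sqrt2\,\widetilde\sigma$ has the required property on $[0,1]$. Finally, the Lamperti map $x\mapsto\int_0^xdy/(\sqrt2\,\widetilde\sigma(y))$ is smooth and bi-Lipschitz. It transforms this equation into one with additive noise and smooth drift. ∎

**Proof of Corollary 4.** The equation is understood through its scale function, as usual; see [2]. Put $s(z)=\int_0^ze^{-2V(y)}\,dy$. Then $Z=s^{-1}(X)$, where $X$ solves (1) with $\sigma=e^{-2V}\circ s^{-1}$.

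The map $s$ is bi-Lipschitz. So $\sigma$ satisfies (H) with $\rho(r)=r^{1-\beta}$, and it satisfies (R) whenever $V$ does. The minimal errors for $Z_1$ and $X_1$ are comparable. Apply Theorem 1. ∎

**Proof of Corollary 5.** Sufficiency is the Yamada–Watanabe theorem. Conversely, suppose pathwise uniqueness holds and $I(0+)<\infty$. The proof of (4) still applies, and now gives a lower bound that does not tend to zero. But $X_1$ is a square-integrable function of $W$, so martingale convergence gives
$$\mathbb E\big[X_1\mid W_{j2^{-m}},\ 1\le j\le2^m\big]\to X_1\quad\text{in }L^2 .$$
These approximations are forward methods, which is a contradiction. ∎
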